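\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aT}{\mathcal{T}}
\newcommand{\aN}{\mathcal{N}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Commutator forcing with non-integrable kernels]{Commutator forcing with non-integrable kernels: a sharp condition for global regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{92D25, 35Q35, 76N10}
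\keywords{flocking, alignment, singular kernels, unidirectional flows, short-range interactions.}

\begin{abstract}
We study the periodic Euler equations with the alignment forcing $\aL_\phi(\rho\bu)-\aL_\phi(\rho)\bu$, in one dimension and for unidirectional flows in any dimension. For a radially non-increasing kernel $\phi\geq0$ with $\int\min\{1,|z|^2\}\phi<\infty$, we prove that all smooth non-vacuous data give rise to global smooth solutions \emph{if and only if} $\phi$ is not integrable. No order of singularity, doubling property or smoothness of $\phi$ is assumed. In one dimension this confirms a conjecture stated by An and Ryzhik. In higher dimensions it removes the restriction to fractional Laplacians. Global regularity persists for kernels which are only comparable to monotone ones, and under integrable perturbations of either sign. Finally, for non-negative kernels of this type we show that the density stays away from vacuum uniformly in time and that solutions flock exponentially fast in every $C^k$, however short the range of the interaction.
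\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Fundamentals. Alignment dynamics with a non-integrable kernel}

The subject of this paper is the Euler alignment system on the torus $\T^n=(\R/2\pi\Z)^n$,
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\nabla\cdot(\rho\bu)&=0,\\
\bu_t+\bu\cdot\nabla\bu&=\aT(\rho,\bu):=\aL(\rho\bu)-\aL(\rho)\bu,
\end{aligned}\right.
\qquad (x,t)\in\T^n\times\R_+,
\end{equation}
which is the hydrodynamic form of the Cucker--Smale model \cite{CS}. Functions on $\T^n$ are identified with periodic functions on $\R^n$, and $\delta_zf(x):=f(x+z)-f(x)$. The action $\aL=\aL_\phi$ and the forcing are determined by an even kernel $\phi$:
\[
\aL f(x)=p.v.\int_{\R^n}\phi(z)\,\delta_zf(x)\,dz,\qquad
\aT(\rho,\bu)(x)=p.v.\int_{\R^n}\phi(z)\,\delta_z\bu(x)\,\rho(x+z)\,dz.
\]
Shvydkoy and Tadmor \cite{ST1} proved that for $n=1$ and $\phi=|z|^{-1-\alpha}$, $1\leq\alpha<2$, non-vacuous solutions remain smooth regardless of their size. Bounded kernels, in contrast, impose a critical threshold on the data. We ask exactly how singular $\phi$ must be for the threshold to disappear, and we answer the question within the following class.

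\begin{assumption}[Admissible kernels]\label{a:phi}
The kernel is a sum of two even measurable functions, $\phi=\phi_s+\phi_b$, where $\phi_b\in L^1(\R^n)$ has arbitrary sign, and
\[
\psi(|z|)\leq\phi_s(z)\leq\Lambda\psi(|z|),\qquad \int_{\R^n}|z|^2\psi(|z|)\,dz<\infty,
\]
for some $\Lambda\geq1$ and some non-increasing $\psi:(0,\infty)\to[0,\infty)$ vanishing on $(1,\infty)$.
\end{assumption}

The moment condition is what makes $\aL$ well defined on smooth functions. We write $\aL=\aL_s+\aL_b$ for the corresponding splitting of the action.

\subsection{Examples}
Every radially non-increasing $\phi\geq0$ with $\int\min\{1,|z|^2\}\phi\,dz<\infty$ is admissible. Besides the fractional kernels $|z|^{-n-\alpha}$, $0<\alpha<2$, this includes kernels beyond both ends of the fractional scale, such as
\[
\frac{\mathbf 1_{|z|<1}}{|z|^{n}\log(e/|z|)}\qquad\text{and}\qquad\frac{\mathbf 1_{|z|<1}}{|z|^{n+2}\log^2(e/|z|)}.
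\]
A second example is a staircase built on balls $B_{r_j}$ with $r_j\downarrow0$,
\[
\phi=\sum_j\frac{a_j}{|B_{r_j}|}\mathbf 1_{B_{r_j}},\qquad a_j\geq0,\quad\sum_ja_j=\infty,\quad\sum_ja_jr_j^2<\infty.
\]
It is discontinuous, need not be doubling, and in general has no order: $\aL$ may resemble the Laplacian on some ranges of scales and a bounded operator on others. A third example is the rough anisotropic kernel $a(z)|z|^{-n-\alpha}$, where $a$ is even, measurable, and lies between two positive constants.

\subsection{Unidirectional flows. Statement of main results}
Following Lear and Shvydkoy \cite{LS1,LS2}, we consider velocities $\bu=(u,0,\dots,0)$, with $\rho$ and $u$ depending on all $n$ variables. Then \eqref{e:main} becomes
\begin{equation}\label{e:uni}
\left\{
\begin{aligned}
\rho_t+\p_1(\rho u)&=0,\\
u_t+u\,\p_1u&=\aT(\rho,u),
\end{aligned}\right.
\qquad(x,t)\in\T^n\times\R_+.
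\end{equation}
For $n=1$ this is the full system. The mass $M_0=\int\rho\,dx$ and the mean velocity $\bar u=M_0^{-1}\int\rho u\,dx$ are conserved.

For integrable $\phi\geq0$, solutions break down if $\p_1u_0+\phi*\rho_0$ is negative somewhere \cite{CCTT,Tan2,LS1}. Formally this cannot happen when $\int\phi=\infty$ and $\rho_0>0$. Accordingly, An and Ryzhik \cite{AR}, working with decreasing kernels in one dimension, stated the conjecture that non-integrability alone implies global regularity.

Two families of one-dimensional kernels have been treated. The first consists of the fractional kernels, see \cite{ST1} and, for $0<\alpha<1$, \cite{DKRT,ST3}, together with sufficiently regular kernels comparable to them near the origin \cite{KT,MTX}; in \cite{MTX} the kernel may be negative at long range. The second, studied in \cite{AR}, consists of kernels less singular than every $|z|^{-1-\alpha}$ which obey a doubling condition, a H\"ormander--Mikhlin condition, and further monotonicity conditions on their tails. For $n\geq2$, global regularity of \eqref{e:uni} with $\phi=|z|^{-n-\alpha}$ is due to Lear and Shvydkoy \cite{LS2} for $1<\alpha<2$, to Li, Miao, Tan and Xue \cite{LMTX} for $\alpha=1$, and, very recently, to Tan and Xue \cite{TX} for $0<\alpha<1$. Our main result covers every admissible kernel.

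\begin{theorem}\label{t:main}
Let $n\geq1$ and let $\phi$ be an admissible kernel with $\phi\notin L^1(\R^n)$. Then for all $\rho_0,u_0\in C^\infty(\T^n)$ with $\rho_0>0$, the system \eqref{e:uni} has a unique global solution $\rho,u\in C^\infty(\T^n\times[0,\infty))$, and $\rho>0$.

Moreover, for an admissible $\phi\geq0$, all such data give rise to global smooth solutions if and only if $\int\phi\,dz=\infty$.
\end{theorem}

We next consider the long-time behavior. For fractional kernels, solutions converge exponentially to a traveling wave \cite{ST2,ST3,LS2,LMTX,TX}. Those results use the fact that any two points of the torus communicate. For compactly supported kernels the argument of \cite{ST1} gives only $\rho\gtrsim(1+t)^{-1}$, which is too weak for the conditional alignment theorem of \cite{ST4}; this was a motivation for the topological kernels introduced there. Alignment with short-range kernels has been obtained above a threshold on the amplitude of the interaction \cite{MPT}, and on the circle with at best an algebraic rate \cite{DS}. We show that for \eqref{e:uni} long-range communication is unnecessary.

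\begin{theorem}\label{t:flock}
In the setting of Theorem \ref{t:main}, with $\phi\notin L^1$, assume that $\phi_b\geq0$. The support of $\phi$ may be arbitrarily small. Then $\inf_{x,t}\rho>0$, and there exist $\delta>0$ and a positive $\rho_\infty\in C^\infty(\T^n)$ such that for every $k\geq0$
\[
|u(\cdot,t)-\bar u|_{C^k}+|\rho(\cdot,t)-\rho_\infty(\cdot-t\bar u\,\mathbf e_1)|_{C^k}\leq C_ke^{-\delta t},\qquad t\geq0.
\]
\end{theorem}

The hypothesis $\rho_0>0$ cannot be dropped, even for fractional kernels \cite{Tan1}. We work with smooth data and do not pursue the finite Sobolev classes of \cite{ST1,TX}. Large data which are not unidirectional remain outside the scope of the method. Throughout, $|\cdot|_p$ is the $L^p$-norm and $D_t=\p_t+u\p_1$.

\section{Propagation of regularity. Reduction to a scalar equation}\label{s:scheme}

\subsection{The conservation law and its primitive}
The starting point, as in \cite{CCTT,ST1}, is the quantity $e=\p_1u+\aL\rho$. We use it in integrated form. Let
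\[
\Theta(x,t):=-\int_0^t(\rho u)(x,s)\,ds,\qquad\text{so that}\qquad\rho=\rho_0+\p_1\Theta.
\]
The velocity equation reads
\begin{equation}\label{e:prim}
(u+\aL\Theta)_t=-ue.
\end{equation}
Applying $\p_1$ gives $e_t+\p_1(ue)=0$, and hence $D_t(e/\rho)=0$.

Equation \eqref{e:prim} can be solved in terms of the data. For $x=(x_1,x')$ and $\theta\in\R$, define $X=X(x,\theta)\in\R$ and $H(x,\theta)$ by
\[
\int_{x_1}^{X}\rho_0(s,x')\,ds=\theta,\qquad H(x,\theta):=u_0(x)+\int_{x_1}^{X}e_0(s,x')\,ds.
\]
Since $\rho_0>0$, the function $H$ is smooth on $\T^n\times\R$. Differentiation gives
\begin{equation}\label{e:H}
H(x,0)=u_0(x),\qquad H_\theta=\frac{e_0}{\rho_0}(X,x'),\qquad H_{x_1}=\rho_0H_\theta-\aL\rho_0.
\end{equation}
In particular $|H_\theta|\leq\eta:=|e_0/\rho_0|_\infty$.

\begin{lemma}\label{l:red}
Smooth solutions of \eqref{e:uni} with data $(\rho_0,u_0)$ correspond one-to-one to smooth solutions of
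\begin{equation}\label{e:Theta}
\Theta_t=\aN(\Theta):=(\rho_0+\p_1\Theta)\big(\aL\Theta-H(x,\Theta)\big)
\end{equation}
with $\Theta(\cdot,0)=0$, through the formulas
\begin{equation}\label{e:rec}
\rho=\rho_0+\p_1\Theta,\qquad u=H(x,\Theta)-\aL\Theta.
\end{equation}
Furthermore, $e=\rho H_\theta(x,\Theta)$.
\end{lemma}

\begin{proof}
Whenever $\rho=\rho_0+\p_1\Theta$, the function $Z=u+\aL\Theta-H(x,\Theta)$ satisfies $\p_1Z=e-\rho H_\theta$ by \eqref{e:H}. If $(\rho,u)$ solves \eqref{e:uni}, then \eqref{e:prim} gives $Z_t=-ue+u\rho H_\theta=-u\p_1Z$. As $Z(\cdot,0)=0$, we get $Z\equiv0$, and \eqref{e:Theta} follows.

Conversely, let $\Theta$ solve \eqref{e:Theta} and define $(\rho,u)$ by \eqref{e:rec}. Then $\Theta_t=-\rho u$, which gives the mass equation. Also $Z\equiv0$, so $e=\rho H_\theta$ and $(u+\aL\Theta)_t=H_\theta\Theta_t=-ue$. This is \eqref{e:prim}.
\end{proof}

The density therefore satisfies
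\begin{equation}\label{e:rho}
D_t\rho=\rho\aL\rho-H_\theta\rho^2.
\end{equation}
Set $w:=\nabla\Theta$ and $u_b:=H(x,\Theta)-\aL_b\Theta$. Taking the gradient of $\Theta_t=-\rho u$ and using $\nabla\rho=\nabla\rho_0+\p_1w$, we find
\begin{equation}\label{e:w}
D_tw=\rho\aL_sw+f,\qquad u=u_b-\aL_s\Theta,
\end{equation}
where
\begin{equation}\label{e:f}
f=\rho\aL_bw-u\nabla\rho_0-\rho\big((\nabla_xH)(x,\Theta)+H_\theta w\big).
\end{equation}

Describing pressureless dynamics by a scalar equation for the cumulative mass goes back to Brenier and Grenier \cite{BG}, and to Leslie and Tan \cite{LT} for alignment. A Lagrangian version for unidirectional flows appears in \cite{LLST}. For fractional kernels, Tan and Xue \cite{TX} base their proof on a transport--diffusion equation like \eqref{e:w} for $\nabla(-\Delta)^{-\alpha/2}u$, forced by a singular commutator. The advantage of $w$ is that $\aL$ need not be inverted and the forcing \eqref{e:f} can be bounded pointwise.

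\subsection{The scheme --- a priori control via $w$}
The proof of Theorem \ref{t:main} has three steps.

\medskip\noindent
$\bullet$ Step \#1 (\emph{Pointwise bounds}, section \ref{s:bounds}). Maximum principles control $\rho$, $1/\rho$, $u$ and $w$.

\medskip\noindent
$\bullet$ Step \#2 (\emph{Uniform continuity of $w$}, section \ref{s:cont}). With no scaling available, we do not attempt to improve the oscillation at every scale. We show that one sequence of favorable scales is enough. Such a sequence exists unless $\aL_s$ is asymptotically a second order operator, and in that case elliptic regularity applies.

\medskip\noindent
$\bullet$ Step \#3 (\emph{Control of all derivatives}, section \ref{s:energy}). Step \#2 gives no rate. We prove an energy estimate in which \emph{any} modulus of continuity of $w$ suffices to absorb the nonlinearity into the dissipation.

\medskip
In sections \ref{s:bounds}--\ref{s:energy} the kernel is admissible and not integrable. It enters through the functions
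\[
I(r)=\int_{|z|>r}\psi(|z|)\,dz,\qquad K(r)=\frac1{r^2}\int_{|z|\leq r}|z|^2\psi(|z|)\,dz,\qquad h=I+K.
\]
Non-integrability means that $I(r)\to\infty$ as $r\downarrow0$. By Fubini's theorem,
\begin{equation}\label{e:h}
h(r)=\int\min\Big\{1,\frac{|z|^2}{r^2}\Big\}\psi(|z|)\,dz=\frac2{r^2}\int_0^rsI(s)\,ds,\qquad h'(r)=-\frac{2K(r)}r.
\end{equation}
Since $\psi$ is monotone, for each $0<r\leq1$ there is a positive measure $\mu_r$ on $(0,r]$ such that
\begin{equation}\label{e:layer}
\psi(|z|)\mathbf 1_{B_r}(z)=\int\frac{\mathbf 1_{B_s}(z)}{|B_s|}\,d\mu_r(s)\qquad\text{for a.e. }z.
\end{equation}

\section{Bounded density and bounded slopes}\label{s:bounds}

\begin{lemma}\label{l:bounds}
Let $(\rho,u)$ be a smooth solution of \eqref{e:uni} on $[0,T)$ with $\rho_0>0$. Then $\rho$ has an upper bound independent of $T$. If $T<\infty$, there is $A\geq1$ such that on $\T^n\times[0,T)$
\begin{equation}\label{e:A}
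A^{-1}\leq\rho\leq A,\qquad|u|,\ |\Theta|,\ |w|,\ |f|,\ |u_b|,\ |\nabla u_b|\leq A.
\end{equation}
\end{lemma}

\begin{proof}
The density stays positive along characteristics. The extrema $\rho_+(t)=\max\rho$ and $\rho_-(t)=\min\rho$ are locally Lipschitz, and for a.e.\ $t$ their derivatives are found by evaluating \eqref{e:rho} at an extremal point. Fix $r<1$ with $I(r)\geq\eta+|\phi_b|_1+1$. At a maximum point,
\[
\aL\rho\leq\int_{|z|>r}\psi(|z|)\big(\rho(x+z)-\rho_+\big)dz+|\phi_b|_1\rho_+\leq\psi(r)M_0-(\eta+1)\rho_+.
\]
Thus $\dot\rho_+\leq\rho_+(\psi(r)M_0-\rho_+)$, which gives the upper bound. At a minimum point $\aL_s\rho\geq0$, so $\dot\rho_-\geq-(\eta+|\phi_b|_1)\rho_+\rho_-$, and $\rho_-$ decays at most exponentially.

At an extremum of $u$, the contribution of $\phi_s$ to $\aT(\rho,u)$ has the favorable sign. Hence $\frac d{dt}|u|_\infty\leq2|\phi_b|_1\rho_+|u|_\infty$. This bounds $u$, then $\Theta$, and then $H$ and $\nabla_xH$ evaluated at $(x,\Theta)$. Now \eqref{e:f} gives $|f|_\infty\leq C(1+|w|_\infty)$. The maximum principle for each component of \eqref{e:w} and Gr\"onwall's lemma bound $w$. The remaining bounds follow because $\aL_b$ is bounded on $L^\infty$.
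\end{proof}

\section{Uniform continuity: selection of scales}\label{s:cont}

The goal of this section is the following statement, in which $T=\infty$ is allowed.

\begin{proposition}\label{p:cont}
Let $(\rho,u)$ be a smooth solution on $[0,T)$ satisfying \eqref{e:A}. Then
\[
\lim_{R\downarrow0}\ \sup\big\{|w(x,t)-w(y,t)|:\ |x-y|\leq R,\ 0\leq t<T\big\}=0.
\]
\end{proposition}

Constants in this section depend only on $n$, the kernel and $A$, unless indicated otherwise.

\subsection{Three regimes for the kernel}

\begin{lemma}\label{l:tri}
At least one of the following holds.
\begin{itemize}
\item[(a)] There are $r_j\to0$ such that $sI(s)\leq r_jI(r_j)$ for all $0<s\leq r_j$.
\item[(b)] There are $r_j\to0$ and $C>0$ such that $r_jI(r_j)\geq1/C$ and $h(r_j)\leq CI(r_j)$.
\item[(c)] $I(r)/K(r)\to0$ as $r\downarrow0$, and $K(r)\geq cr^{-3/2}$ for some $c>0$ and all small $r$.
\end{itemize}
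\end{lemma}

\begin{proof}
If $rI(r)\to0$, let $r_j$ maximize the continuous function $sI(s)$ on $(0,1/j]$. This gives (a).

Otherwise there is $c_1>0$ such that $rh(r)>c_1$ for some arbitrarily small $r$. Let $S=\{r:rh(r)\geq c_1\}$. If $h/I$ is bounded along a sequence in $S$ tending to zero, we have (b). If not, then $I/K\to0$ as $r\to0$ within $S$. Choose $r_*$ with $r_*h(r_*)>c_1$ and $I\leq K/3$ on $S\cap(0,r_*]$. By \eqref{e:h}, $(rh)'=I-K\leq0$ on this set. Consequently $[r,r_*]\subset S$ implies $rh(r)\geq r_*h(r_*)>c_1$, and by continuity $(0,r_*]\subset S$. Thus $I/K\to0$ without restriction. Finally, $K\geq\frac34h$ on $(0,r_*]$, so $(r^{3/2}h)'\leq0$ there. This proves (c).
\end{proof}

In case (a), formula \eqref{e:h} gives $h(r_j)\leq2I(r_j)$. After discarding finitely many terms, we have in both cases (a) and (b)
\begin{equation}\label{e:good}
1\leq I(r_j)\leq h(r_j)\leq CI(r_j).
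\end{equation}

\subsection{Control of the drift by the dissipation}
Let
\[
\Gamma(x,t):=\int\phi_s(z)|\delta_zw(x,t)|^2dz=\aL_s|w|^2-2w\cdot\aL_sw.
\]

\begin{lemma}\label{l:drift}
Assume (a) or (b). For every $\e>0$ there is $C_\e$ such that, for all $r=r_j$, $|x-y|\leq r$ and $t<T$,
\[
|u(x,t)-u(y,t)|\leq r\big(C_\e I(r)+\e\Gamma(x,t)+\e\Gamma(y,t)\big).
\]
\end{lemma}

\begin{proof}
In case (b) the left side is at most $2A\leq CrI(r)$.

In case (a), split $\aL_s=\aL_{<r}+\aL_{>r}$ according to the size of $|z|$. The function $u_b-\aL_{>r}\Theta$ has Lipschitz constant at most $A+2A\Lambda I(r)\leq CI(r)$. It remains to bound $\aL_{<r}\Theta$ pointwise. As $\phi_s$ is even,
\[
\aL_{<r}\Theta(x)=\int_{B_r}\phi_s(z)g(z)\,dz,\qquad g(z):=\delta_z\Theta(x)-z\cdot w(x).
\]
Here $g(0)=0$ and $\nabla g(z)=\delta_zw(x)$. Put $p=n+1\geq2$ and $p'=1+1/n$. Morrey's inequality and $|w|\leq A$ give
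\[
\sup_{B_s}|g|\leq Cs\Big(\frac1{|B_s|}\int_{B_s}|\nabla g|^p\Big)^{1/p}\leq Cs\,\gamma(s)^{1/p},\qquad\gamma(s):=\frac1{|B_s|}\int_{B_s}|\delta_zw(x)|^2dz.
\]
By \eqref{e:layer} we have $\int\gamma\,d\mu_r\leq\Gamma(x)$. By \eqref{e:layer} and (a),
\[
\int s^{p'}d\mu_r=C\int_{B_r}|z|^{p'}\psi(|z|)\,dz\leq C\int_0^rs^{p'-1}I(s)\,ds\leq CrI(r)\int_0^rs^{p'-2}ds\leq Cr^{p'}I(r).
\]
H\"older's inequality now yields
\[
|\aL_{<r}\Theta(x)|\leq C\int s\,\gamma(s)^{1/p}d\mu_r(s)\leq CrI(r)^{1/p'}\Gamma(x)^{1/p}.
\]
The same holds at $y$, and Young's inequality completes the proof.
\end{proof}

\subsection{Continuity in regimes (a) and (b)}
We use a two-point maximum principle, in the spirit of \cite{IL,KNV}. The gain comes from the overlap of the kernels centered at the two points, as in the coupling of jump processes \cite{SW}. A small multiple of $|w|^2$, added as in Bernstein's method, supplies the term $\Gamma$ required by Lemma \ref{l:drift}.

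Fix a component $v=w_i$ and set
\[
\omega(R)=\sup\{v(x,t)-v(y,t):|x-y|\leq R,\ 0\leq t<T\},\qquad\omega_0=\lim_{R\downarrow0}\omega(R)\leq2A.
\]
Suppose that $\omega_0>0$. Let $0<\kappa\leq\omega_0/3$, to be fixed below. Choose $R<1$ with $\omega(R)\leq\omega_0+\kappa/4$, and let $r=r_j<R/2$. The constants $C$ below do not depend on $\kappa$, $R$ or $r$.

Take a smooth $\chi:\R^n\to[0,1]$ with $\chi=0$ on $B_{1/4}$ and $\chi=1$ outside $B_{1/2}$, and let $\chi_r=\chi(\cdot/r)$. With $\lambda=\kappa/(8A^2)$, so that $\lambda|w|^2\leq\kappa/8$, define
\[
P^\pm=\pm v+\lambda|w|^2,\qquad W(x,y,t)=P^+(x,t)+P^-(y,t)-\kappa\chi_r(x-y).
\]

\smallskip\noindent\emph{Location of the maximum.}
Since $\omega(r/4)\geq\omega_0$, there is $T'<T$ such that the maximum of $W$ over $\{|x-y|\leq R\}\times[0,T']$ exceeds $\omega_0-\kappa/4$. The maximum is attained by periodicity. At $t=0$ we have $w=0$ and $W\leq0$. Where $r/2\leq|x-y|\leq R$ we have $W\leq\omega(R)+\kappa/4-\kappa\leq\omega_0-\kappa/2$. Hence a maximum point $(x,y,t)$ satisfies $t>0$ and $|x-y|<r/2$. We fix this point and drop $t$ from the notation.

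\smallskip\noindent\emph{The drift.}
At the maximum, $(\p_t+u(x)\p_{x_1}+u(y)\p_{y_1})W\geq0$. By \eqref{e:w},
\[
D_tP^\pm=\rho\aL_sP^\pm-\lambda\rho\Gamma\pm f_i+2\lambda w\cdot f.
\]
Therefore
\[
0\leq\rho(x)\aL_sP^+(x)+\rho(y)\aL_sP^-(y)-\frac{\kappa}{8A^3}\big(\Gamma(x)+\Gamma(y)\big)+\frac\kappa r|\nabla\chi|_\infty|u(x)-u(y)|+C.
\]
Apply Lemma \ref{l:drift} with $\e=(8A^3|\nabla\chi|_\infty)^{-1}$, which is independent of $\kappa$. The terms with $\Gamma$ cancel, and
\begin{equation}\label{e:max}
0\leq\rho(x)\aL_sP^+(x)+\rho(y)\aL_sP^-(y)+C\kappa I(r)+C.
\end{equation}

\smallskip\noindent\emph{The diffusion.}
For $|z|\leq R/2$ the quantities
\[
d^+(z)=W(x,y)-W(x+z,y),\qquad d^-(z)=W(x,y)-W(x,y+z)
\]
are non-negative, and
\[
\delta_zP^+(x)=-d^+(z)+\kappa\,\delta_z\chi_r(x-y),\qquad\delta_zP^-(y)=-d^-(z)+\kappa\,\delta_{-z}\chi_r(x-y).
\]
We have $|\delta_z\chi_r+\delta_{-z}\chi_r|\leq C\min\{1,|z|^2/r^2\}$. So the terms with $\chi_r$ contribute at most $C\kappa h(r)\leq C\kappa I(r)$ to \eqref{e:max}, by \eqref{e:good}. The region $|z|>R/2$ contributes at most $CI(R/2)$. It follows that
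\begin{equation}\label{e:dpm}
\frac1A\int_{|z|\leq R/2}\psi(|z|)\big(d^+(z)+d^-(z)\big)dz\leq C\kappa I(r)+C\big(1+I(R/2)\big).
\end{equation}

To bound the left side from below, let $\zeta$ satisfy $r/2\leq|\zeta-x|\leq R/4$. Then $|\zeta-y|\leq2|\zeta-x|\leq R/2$, so both $\psi(|\zeta-x|)$ and $\psi(|\zeta-y|)$ are at least $\psi(2|\zeta-x|)$. Since $P^+(\zeta)+P^-(\zeta)\leq\kappa/4$,
\[
W(\zeta,y)+W(x,\zeta)\leq\frac\kappa4+P^+(x)+P^-(y)\leq W(x,y)+\frac{5\kappa}4.
\]
Consequently
\[
d^+(\zeta-x)+d^-(\zeta-y)\geq W(x,y)-\frac{5\kappa}4\geq\omega_0-\frac{3\kappa}2\geq\frac{\omega_0}2.
\]
Integrating in $\zeta$, we see that the integral in \eqref{e:dpm} is at least
\[
\frac{\omega_0}2\int_{r/2\leq|z|\leq R/4}\psi(2|z|)\,dz=\frac{\omega_0}{2^{n+1}}\big(I(r)-I(R/2)\big).
\]
We arrive at
\[
\Big(\frac{\omega_0}{2^{n+1}A}-C\kappa\Big)I(r_j)\leq C\big(1+I(R/2)\big).
\]
Fix $\kappa$ so small that the coefficient on the left is positive; this fixes $R$. Letting $j\to\infty$ contradicts $I(r_j)\to\infty$. Hence $\omega_0=0$.

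\subsection{Continuity in regime (c)}
Here we need only the bound $|\aL_s\Theta|=|u_b-u|\leq2A$. Let $g=\Delta_l\Theta$ be a Littlewood--Paley block, with frequencies $|\xi|\sim2^l$. Then $|\aL_sg|_\infty\leq C$. Put $r=\e2^{-l}$ and
\[
\Sigma=\int_{B_r}z\otimes z\,\phi_s(z)\,dz,\qquad\text{so that}\qquad\frac1nr^2K(r)\,\mathrm{Id}\leq\Sigma\leq\frac\Lambda nr^2K(r)\,\mathrm{Id}.
\]
Expand $g$ to fourth order on $B_r$. The odd terms cancel, and Bernstein's inequality gives
\[
\big|\aL_sg-\tfrac12\Sigma:\nabla^2g\big|_\infty\leq C\big(\e^4K(r)+I(r)\big)|g|_\infty.
\]
The multiplier $(\xi\cdot\Sigma\xi)^{-1}$, smoothly cut off to $|\xi|\sim2^l$, has a kernel of $L^1$-norm at most $C(\e^2K(r))^{-1}$, with $C=C(n,\Lambda)$. Thus $|\Sigma:\nabla^2g|_\infty\geq c\e^2K(r)|g|_\infty$, and
\[
|\aL_sg|_\infty\geq K(r)\Big(c\e^2-C\e^4-C\frac{I(r)}{K(r)}\Big)|g|_\infty.
\]
Fix $\e$ small. By (c), for all large $l$ the right side is at least $c'2^{3l/2}|g|_\infty$. Therefore $|\Delta_lw|_\infty\leq C2^{-l/2}$, and $w$ is bounded in $C^{1/2}$ uniformly in time. This completes the proof of Proposition \ref{p:cont}.\qed

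\section{Control over $H^k$ via an arbitrary modulus of continuity}\label{s:energy}

We use the norm $|g|_{H^k}^2=|g|_2^2+\sum_{|\beta|=k}|\p^\beta g|_2^2$ and its inner product. The next estimate concerns arbitrary smooth functions, so it will serve for local existence as well.

\begin{proposition}\label{p:energy}
Let $k\geq2$ be an integer, let $A\geq1$, and let $\omega$ be a non-decreasing function with $\omega(0+)=0$. Suppose that $\Theta\in C^\infty(\T^n)$, $w=\nabla\Theta$ and $\rho=\rho_0+\p_1\Theta$ satisfy
\[
|\Theta|,\ |w|\leq A,\qquad\rho\geq A^{-1},\qquad|w(x)-w(y)|\leq\omega(|x-y|).
\]
Then
\[
\langle\aN(\Theta),\Theta\rangle_{H^k}\leq C-|\Theta|_{H^k}^2,
\]
where $C$ depends only on $n,k,A,\omega$, the kernel and $(\rho_0,u_0)$.
\end{proposition}

We recall the Gagliardo--Nirenberg and Moser inequalities, see \cite[Ch.~13, \S3]{Tay}:
\begin{gather}
|\nabla^jg|_{2m/j}\leq C|g|_\infty^{1-j/m}|\nabla^mg|_2^{j/m},\qquad0\leq j\leq m,\label{e:GN}\\
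|\p^\beta(g_1g_2)-g_1\p^\beta g_2|_2\leq C\big(|\nabla g_1|_\infty|g_2|_{H^{k-1}}+|g_1|_{H^k}|g_2|_\infty\big),\qquad|\beta|=k,\label{e:comm}\\
|H(\cdot,\Theta)|_{H^k}\leq C(|\Theta|_\infty)\big(1+|\Theta|_{H^k}\big).\label{e:comp}
\end{gather}

\subsection{A trilinear estimate for a single increment}
The following bound holds for each $z$ separately. This is why no regularity of the kernel is needed.

\begin{lemma}\label{l:tril}
Let $N\geq1$, and let $0\leq j_1,j_2,j_3\leq N$ be integers with $j_1+j_2+j_3=2N$. For every smooth vector-valued $U$ on $\T^n$ and every $z\neq0$,
\[
\int_{\T^n}|\nabla^{j_1}U|\,|\delta_z\nabla^{j_2}U|\,|\delta_z\nabla^{j_3}U|\,dx\leq C|U|_\infty\sum_{\xi\in\Z^n}\min\{1,|z|^2|\xi|^2\}|\xi|^{2N}|\widehat U(\xi)|^2,
\]
with $C$ independent of $z$ and $U$.
\end{lemma}

\begin{proof}
Let $r=|z|$, normalize $|U|_\infty=1$, and denote the sum on the right by $E^2$. Split $U=U^{lo}+U^{hi}$ by a smooth Fourier cutoff at scale $1/r$, so that $U^{lo}$ has frequencies $|\xi|\leq2/r$ and $U^{hi}$ has frequencies $|\xi|\geq1/r$. Then
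\[
|\nabla^jU^{lo}|_\infty\leq Cr^{-j},\quad|\nabla^{N+1}U^{lo}|_2\leq\frac{CE}r,\quad|U^{hi}|_\infty\leq C,\quad|\nabla^jU^{hi}|_2\leq Cr^{N-j}E\ \ (j\leq N).
\]
We claim that for $0\leq j\leq N$ the bound
\begin{equation}\label{e:sigma}
r^j|g|_{2/\sigma}\leq C(r^NE)^\sigma
\end{equation}
holds in the following cases:
\[
\begin{array}{ll}
g=\nabla^jU^{lo},&0\leq\sigma\leq\frac j{N+1},\\[4pt]
g=\delta_z\nabla^jU^{lo},&0\leq\sigma\leq\frac{j+1}{N+1},\\[4pt]
g=\nabla^jU^{hi}\ \text{ or }\ \delta_z\nabla^jU^{hi},\qquad&\frac jN\leq\sigma\leq1.
\end{array}
\]
By H\"older's inequality it is enough to check the endpoints. In the first line, $\sigma=0$ is among the bounds above, and $\sigma=j/(N+1)$ is \eqref{e:GN} with $m=N+1$. This argument also covers $j=N+1$, so the second line follows from $|\delta_zg|_p\leq r|\nabla g|_p$. In the third line, use $|\delta_zg|_p\leq2|g|_p$. Then $\sigma=1$ is among the bounds above, and $\sigma=j/N$ is \eqref{e:GN} with $m=N$.

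The splitting bounds the integral by eight terms. In each of them the left endpoints of the three ranges of $\sigma$ add up to at most $(j_1+j_2+j_3)/N=2$. The right endpoints add up to at least $(j_1+j_2+j_3+2)/(N+1)=2$. We can therefore choose admissible exponents with $\sigma_1+\sigma_2+\sigma_3=2$. By H\"older's inequality and \eqref{e:sigma}, the term is at most $Cr^{-2N}(r^NE)^2=CE^2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:energy}}
Let $N=k-1$ and $U=(\rho,w)$, and define
\[
\aD(g)=\sum_{\xi\neq0}h(1/|\xi|)\,|\xi|^{2N}|\widehat g(\xi)|^2.
\]
Note that $\aD(U)\leq3\aD(w)+C$ and $|U|_{H^N}\leq C(1+|\Theta|_{H^k})$. We write $\aN(\Theta)=\rho\aL_s\Theta-\rho u_b$, and call a term \emph{harmless} if it is bounded by $C(1+|\Theta|_{H^k}^2)$. Since $|\aL_s\Theta|_2\leq C|\Theta|_{H^2}$, the term $\int\aN(\Theta)\Theta$ is harmless. Fix $|\beta|=k$ and put $G=\p^\beta\Theta$. This is a derivative of order $N$ of a component of $w$.

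\smallskip\noindent\emph{The regular part.}
We have $|u_b|_{W^{1,\infty}}\leq C$, and $|u_b|_{H^k}\leq C(1+|\Theta|_{H^k})$ by \eqref{e:comp}. By \eqref{e:comm}, the integral $\int G\,\p^\beta(\rho u_b)$ differs by harmless terms from $\int u_bG\,\p_1G=-\frac12\int G^2\p_1u_b$. The latter is harmless too.

\smallskip\noindent\emph{The singular part.}
Introduce the trilinear form
\[
\Phi(g_1,g_2,g_3)=\frac12\int_{\T^n}\int_{\R^n}\phi_s(z)\,g_1(x)\,\delta_zg_2(x)\,\delta_zg_3(x)\,dz\,dx.
\]
Symmetrization under $(x,z)\mapsto(x+z,-z)$ gives
\begin{equation}\label{e:sym}
\int g_1g_2\,\aL_sg_3\,dx=-\Phi(g_1,g_2,g_3)-\Phi(g_2,g_1,g_3).
\end{equation}
By the Leibniz rule, $\int G\,\p^\beta(\rho\aL_s\Theta)$ is the sum over $\gamma\leq\beta$ of $\binom\beta\gamma\int G\,\p^\gamma\rho\,\aL_s\p^{\beta-\gamma}\Theta$. There are three cases.
\begin{itemize}
\item For $\gamma=0$, \eqref{e:sym} gives $-\Phi(\rho,G,G)-\Phi(G,\rho,G)$.
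\item For $1\leq|\gamma|\leq N$ we apply \eqref{e:sym} directly, noting that $\p^{\beta-\gamma}\Theta$ is a derivative of order $N-|\gamma|$ of a component of $w$.
\item For $\gamma=\beta$ we have $\p^\beta\rho=\p^\beta\rho_0+\p_1G$. The first summand gives a harmless term. The second gives $-\frac12\int G^2\aL_sw_1=\Phi(G,G,w_1)$.
\end{itemize}
Thus, apart from the dissipation $-\Phi(\rho,G,G)$ and harmless terms, we have finitely many terms bounded by a constant times
\begin{equation}\label{e:err}
\iint\psi(|z|)\,|\nabla^{j_1}U|\,|\delta_z\nabla^{j_2}U|\,|\delta_z\nabla^{j_3}U|\,dx\,dz,
\end{equation}
with $j_1,j_2,j_3$ as in Lemma \ref{l:tril} and $j_1\geq1$.

\smallskip\noindent\emph{The dissipation.}
The average of $1-\cos(z\cdot\xi)$ over $B_s$ is at least $c\min\{1,s^2|\xi|^2\}$. Hence \eqref{e:layer} and \eqref{e:h} give the bound, familiar for unimodal kernels \cite{BGR},
\[
\int\big(1-\cos(z\cdot\xi)\big)\psi(|z|)\,dz\geq c\,h(1/|\xi|).
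\]
By Plancherel's theorem and $\rho\geq A^{-1}$,
\begin{equation}\label{e:diss}
\sum_{|\beta|=k}\Phi(\rho,\p^\beta\Theta,\p^\beta\Theta)\geq c\,\aD(w).
\end{equation}

\smallskip\noindent\emph{The error terms.}
Given $\e>0$, write $U=U_\e+V$, where $U_\e$ is a mollification of $U$ and $|V|_\infty\leq\e$. The scale of the mollifier depends only on $\e$, $\omega$ and $\rho_0$, so $|U_\e|_{C^{N+1}}\leq C_\e$. Also $|\widehat{U_\e}|\leq|\widehat U|$ and $|\widehat V|\leq2|\widehat U|$. Insert this splitting in \eqref{e:err}.

By Lemma \ref{l:tril} and \eqref{e:h}, the term with $V$ in all three positions is at most $C\e\aD(U)$, with $C$ independent of $\e$. Every other term is bounded, for some $j\leq N$, by
\begin{equation}\label{e:low}
C_\e|U|_{H^N}\int\psi(|z|)\,|z|\,|\delta_z\nabla^jU|_2\,dz\leq C_\e|U|_{H^N}\aD(U)^{1/2}.
\end{equation}
Indeed, if $U_\e$ stands in the second or third position, that factor is at most $C_\e|z|$ pointwise, and we take the other two in $L^2$. If it stands in the first position, that factor is at most $C_\e$. In this case one of $j_2,j_3$ is at most $N-1$, because $j_1\geq1$, and the corresponding increment has $L^2$-norm at most $C|z||U|_{H^N}$. The inequality in \eqref{e:low} follows from Cauchy--Schwarz, the moment condition on $\psi$, and Plancherel's theorem.

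Choose $\e$ small and apply Young's inequality to \eqref{e:low}. Together with \eqref{e:diss}, this gives
\[
\langle\aN(\Theta),\Theta\rangle_{H^k}\leq-\frac c2\aD(w)+C\big(1+|\Theta|_{H^k}^2\big).
\]
Finally, $h(1/|\xi|)\to\infty$ as $|\xi|\to\infty$. Hence $(C+1)|\Theta|_{H^k}^2\leq\frac c2\aD(w)+C'|\Theta|_2^2$, and the proposition follows.\qed

\section{Global existence: proof of Theorem \ref{t:main}}\label{s:global}

\subsection{Local well-posedness}
Let $\phi\notin L^1$. The data $(\rho_0,u_0)$, and with them $H$ and $\aN$, are fixed. Fix an integer $k_0>n/2+3$. Let $\Theta^0\in C^\infty(\T^n)$ satisfy $|\Theta^0|_{H^{k_0}}\leq R$ and $\rho_0+\p_1\Theta^0\geq\nu>0$. We claim that \eqref{e:Theta} has a smooth solution starting from $\Theta^0$, with positive density, on an interval $[0,\tau]$ where $\tau=\tau(R,\nu)>0$.

Let $\Pi_J$ be the projection onto frequencies $|\xi|\leq J$, and solve the ODE
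\[
\p_t\Theta^J=\Pi_J\aN(\Theta^J),\qquad\Theta^J(0)=\Pi_J\Theta^0.
\]
For large $J$ the initial density is at least $3\nu/4$. As long as
\begin{equation}\label{e:boot}
|\Theta^J|_{H^{k_0}}\leq R+1,\qquad\rho_0+\p_1\Theta^J\geq\nu/2,
\end{equation}
the functions $\Theta^J$ are bounded in $C^2$, and Proposition \ref{p:energy} gives
\[
\frac d{dt}|\Theta^J|_{H^k}^2\leq C_k(R,\nu)\qquad\text{for every }k\geq2.
\]
Moreover, $|\p_t\Theta^J|_{C^1}\leq C|\aN(\Theta^J)|_{H^{k_0-2}}\leq C(R)$. So \eqref{e:boot} persists up to a time $\tau(R,\nu)$. On $[0,\tau]$ both $\Theta^J$ and $\p_t\Theta^J$ are bounded in every $H^k$, uniformly in $J$. By the Arzel\`a--Ascoli theorem a subsequence converges in every $C([0,\tau];H^k)$. The limit solves \eqref{e:Theta}, and the equation makes it smooth in time.

For uniqueness, the difference $Z=\Theta-\widetilde\Theta$ of two solutions satisfies
\[
Z_t+\widetilde u\,\p_1Z=\rho\aL Z-\rho\big(H(x,\Theta)-H(x,\widetilde\Theta)\big).
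\]
The maximum principle gives $\frac d{dt}|Z|_\infty\leq|\rho|_\infty(2|\phi_b|_1+\eta)|Z|_\infty$, so $Z$ vanishes if it does initially.

\subsection{Continuation}
Let $[0,T)$ be the maximal interval of existence for $\Theta(\cdot,0)=0$, and suppose that $T<\infty$. Lemmas \ref{l:red} and \ref{l:bounds} give \eqref{e:A}. Proposition \ref{p:cont} provides one modulus of continuity for all $w(\cdot,t)$, $t<T$. Proposition \ref{p:energy} then yields
\begin{equation}\label{e:Hk}
\frac12\frac d{dt}|\Theta|_{H^k}^2\leq C_k-|\Theta|_{H^k}^2,\qquad0\leq t<T,\quad k\geq2.
\end{equation}
Thus $|\Theta|_{H^{k_0}}$ is bounded and $\rho\geq A^{-1}$ on $[0,T)$. Restarting the solution close to $T$ extends it past $T$, a contradiction. By Lemma \ref{l:red}, the first part of Theorem \ref{t:main} is proved.

\subsection{Integrable kernels}
For completeness we recall the known argument for the converse \cite{CCTT,Tan2,LS1}. Let $0\leq\phi\in L^1$, so that $\aL\rho=\phi*\rho-|\phi|_1\rho$. A smooth solution with $\rho_0>0$ has $\rho>0$, and
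\[
D_t\frac1\rho=\frac{\p_1u}\rho=\frac e\rho+|\phi|_1-\frac{\phi*\rho}\rho\leq\frac e\rho+|\phi|_1.
\]
The right side is constant along characteristics, with initial value $(\p_1u_0+\phi*\rho_0)/\rho_0$. Take $\rho_0=1$ and $\min\p_1u_0<-|\phi|_1$. If the solution were global, $1/\rho$ would become negative along some characteristic, which is impossible.\qed

\section{Flocking: short-range kernels}\label{s:flock}

We now prove Theorem \ref{t:flock}. Here $\phi\geq0$, and there are $c_0>0$ and $r_0\in(0,1)$ such that $\phi\geq c_0$ on $B_{r_0}\setminus\{0\}$. By Galilean invariance we may assume $\bar u=0$. All constants in this section are independent of time. Recall from Lemma \ref{l:bounds} that $\rho\leq C$.

\subsection{Uniform bound away from vacuum}

\begin{lemma}\label{l:vac}
We have $\inf_{x,t}\rho>0$.
\end{lemma}

\begin{proof}
Consider $Y(t)=\int\rho^{-1}dx$. From $D_t\rho^{-1}=\rho^{-1}\p_1u$ and $\p_1u=\rho H_\theta-\aL\rho$ we obtain
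\[
\dot Y=2\int\frac{\p_1u}\rho\,dx=2\int H_\theta\,dx-\iint\phi(z)\frac{|\delta_z\rho(x)|^2}{\rho(x)\rho(x+z)}\,dz\,dx.
\]
Restrict the last integral to $|z|<r_0$, use $\phi\geq c_0$, and expand the square. Since $|H_\theta|\leq\eta$,
\begin{equation}\label{e:Y}
\dot Y\leq C-2c_0D,\qquad D:=\int_{\T^n}\int_{B_{r_0}}\frac{\rho(x+z)}{\rho(x)}\,dz\,dx.
\end{equation}

Next we show that $D$ controls $Y$. Divide $\T^n$ into $J$ congruent closed cubes $Q_i$ of diameter less than $r_0/2$ and volume $|Q|$. Set $m_i=\int_{Q_i}\rho$ and $Y_i=\int_{Q_i}\rho^{-1}$. If $Q_i$ and $Q_j$ touch or coincide, then $m_jY_i\leq D$. By Cauchy--Schwarz, $m_jY_j\geq|Q|^2$. So for such cubes
\[
Y_i\leq\frac D{m_j}\leq\frac D{|Q|^2}Y_j.
\]
Some cube has $m_j\geq M_0/J$, and for it $Y_j\leq JD/M_0$. Any other cube is reached from it in at most $J-1$ steps between touching cubes. Hence $Y\leq C(1+D)^J$. Now \eqref{e:Y} gives $\dot Y\leq C-cY^{1/J}$, and $Y$ is bounded.

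By Cauchy--Schwarz again, every ball of radius $r_0$ carries mass at least $m:=|B_{r_0}|^2/\sup_tY>0$. At a minimum point of $\rho$ we therefore have $\aL\rho\geq c_0(m-|B_{r_0}|\rho_-)$. By \eqref{e:rho},
\[
\dot\rho_-\geq\rho_-\big(c_0m-(c_0|B_{r_0}|+\eta)\rho_-\big),
\]
and the lemma follows.
\end{proof}

\subsection{Relaxation}
For a function $q$, let $\widetilde q=q-M_0^{-1}\int\rho q\,dx$.

\begin{lemma}\label{l:relax}
There are $C,\delta_0>0$ such that every smooth solution of $D_tq=\aT(\rho,q)+g$ satisfies
\[
|\widetilde q(t)|_\infty\leq Ce^{-\delta_0t}|\widetilde q(0)|_\infty+C\sup_{s\leq t}|g(s)|_\infty.
\]
\end{lemma}

\begin{proof}
Since $\int\rho\,\aT(\rho,q)\,dx=0$, the function $\widetilde q$ solves the same equation with forcing $\widetilde g$. Let $E=\int\rho\,\widetilde q^{\,2}dx$. Then
\[
\dot E=-\iint\phi(z)\rho(x)\rho(x+z)|\delta_zq|^2dz\,dx+2\int\rho\,\widetilde q\,\widetilde g\,dx.
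\]
By Plancherel's theorem and the upper bound on $\rho$,
\[
\int_{B_{r_0}}|\delta_zq|_2^2\,dz\geq c\min_{a\in\R}|q-a|_2^2\geq c'E.
\]
With Lemma \ref{l:vac} this gives $\dot E\leq-cE+C|g|_\infty^2$. At a maximum point of $\widetilde q$,
\[
\aT(\rho,\widetilde q)\leq c_0(\inf\rho)\int_{B_{r_0}}\delta_z\widetilde q\,dz\leq-c\max\widetilde q+C\sqrt E,
\]
and the same holds for $-\widetilde q$. Thus $\frac d{dt}|\widetilde q|_\infty\leq-c|\widetilde q|_\infty+C\sqrt E+2|g|_\infty$. Gr\"onwall's lemma, applied first to $E$ and then to $|\widetilde q|_\infty$, finishes the proof.
\end{proof}

\subsection{Convergence to a traveling wave}
Lemma \ref{l:relax} with $q=u$ and $g=0$ gives $|u|_\infty\leq Ce^{-\delta_0t}$. Since $\Theta_t=-\rho u$, the function $\Theta$ is bounded for all time. By \eqref{e:rho}--\eqref{e:f}, the ratio $q=w_i/\rho$ satisfies
\[
D_tq=\aT(\rho,q)-H_{x_i}(x,\Theta)-\frac{u\,\p_i\rho_0}\rho.
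\]
The forcing is bounded, so Lemma \ref{l:relax} bounds the oscillation of $q$. At each time $q$ vanishes at an extremum of $\Theta$. Hence $w$ is bounded, and \eqref{e:A} holds with $T=\infty$.

Propositions \ref{p:cont} and \ref{p:energy} now give \eqref{e:Hk} on $[0,\infty)$. So $\Theta$ is bounded in every $H^k$ uniformly in time, and by \eqref{e:rec} so are $\rho$ and $u$. By interpolation,
\[
|u|_{H^k}\leq C|u|_2^{1/2}|u|_{H^{2k}}^{1/2}\leq C_ke^{-\delta_0t/2}.
\]
Then $\rho_t=-\p_1(\rho u)$ decays at the same rate in every $H^k$. Therefore $\rho$ converges at this rate to a smooth limit $\rho_\infty$, which is positive by Lemma \ref{l:vac}. Theorem \ref{t:flock} follows with $\delta=\delta_0/2$.\qed

\end{document}
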